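\documentclass[reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newcommand{\E}{\mathbb E}
\newcommand{\bbp}{\mathbb P}
\newcommand{\bbr}{\mathbb R}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calT}{\mathcal T}
\newcommand{\one}{\mathbf 1}

\title{Worst-case versus average-case change-point detection for L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The delay of a change-point detection rule can be averaged over the change-point and the observations that precede it, as proposed by Shiryaev, or maximized over them, as proposed by Lorden. Let $\Pi_S(\gamma)$ and $\Pi_L(\gamma)$ be the two optimal values when the mean time to a false alarm is at least $\gamma$. Our main result is the sharp non-asymptotic inequality $\Pi_S\le\Pi_L\le\Pi_S+\gamma\Pi_S'$. It holds whenever the observations form a L\'evy process before the change, for any locally absolutely continuous post-change law and any nondecreasing, left-continuous delay penalty. It takes the same form in the Bayesian problem. When the post-change process is also L\'evy, we strengthen the minimax optimality of CUSUM to an exact bound on the distribution of the conditional delay of an arbitrary rule, for linear and exponential penalties. We also show that, at every threshold, the worst-case delay of CUSUM exceeds the best possible average delay by at most the reciprocal of the Chernoff information, and that this bound cannot be improved. In discrete time, a single inequality gives the optimality theorems of Shiryaev, Moustakides and Poor, and identifies optimal rules for general monotone criteria based on the conditional delay.
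\end{abstract}

\maketitle

\section{Introduction}

The law of an observed signal changes at an unknown time $\tau$, and an alarm is to be raised at a stopping time $T$ that comes soon after $\tau$ and seldom before it. The standard measures of speed are all built from the \emph{conditional delay} $D_\tau$. This is the expected delay, given the observations up to time $\tau$, if the change occurs at that time.

The conditional delay is a stochastic process, and there are three classical ways of reducing it to a number. Shiryaev \cite{Shir63} averages it over the observations and over $\tau$, using either an exponential prior or Lebesgue measure. Pollak \cite{Pollak} averages over the observations and maximizes over $\tau$. Lorden \cite{Lorden} maximizes over both. Under a common false alarm constraint $\gamma$, the optimal values are ordered as $\Pi_S(\gamma)\le\Pi_P(\gamma)\le\Pi_L(\gamma)$. See \cite{Mou08} for a unified interpretation of the three criteria.

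Each criterion has its own optimality theory. The average delay is minimized by Shiryaev's rule and by its limit, the Shiryaev--Roberts rule \cite{Shir63,PT,FS}. For Pollak's problem we refer to \cite{Pollak,PolTar} and to the recent preprint \cite{Tajer}. Lorden's criterion is minimized by Page's CUSUM rule. This was proved for independent observations by Moustakides \cite{Mou86}, with a second proof by Ritov \cite{Ritov} and a version for exponential penalties by Poor \cite{Poor}. It was later proved for Brownian motion \cite{Beibel,Shir96}, for Poisson processes \cite{EKLS}, and for general L\'evy processes by Figueroa-L\'opez and \'Olafsson \cite{FLO}. The last of these papers is our starting point. It leaves open the case of an exponential penalty.

Lorden's criterion is often regarded as too pessimistic, since it is determined by the least favorable history, however unlikely that history may be. The optimality theorems for CUSUM do not answer this objection. They say nothing about a competing rule that is slow on rare occasions and fast on all others. The criteria and their optimal rules have therefore been compared many times: numerically \cite{Roberts,MPT}, through explicit formulas for Brownian motion \cite{PS85,FS}, and as $\gamma\to\infty$. In that limit the values agree to first order under general regularity conditions \cite{Lai}, and finer expansions are available for independent observations under moment and non-lattice assumptions \cite{TPP}. We know of no earlier general inequality that bounds the worst-case value by the average-case value.

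In this paper we prove such an inequality. Our main result, Theorem \ref{Main}, states that
\begin{align}\label{intro1}
\Pi_S(\gamma)\le\Pi_P(\gamma)\le\Pi_L(\gamma)\le\Pi_S(\gamma)+\gamma\,\Pi_S'(\gamma),\qquad\gamma>0,
\end{align}
where $\Pi_S'$ is the right derivative. Equality holds on the right, for all $\gamma$, in a Poisson model. Only the pre-change process has to be a L\'evy process. After the change the signal may be self-exciting, nonstationary or transient, or may depend on a random parameter, and the delay penalty may be any nondecreasing left-continuous function. Thus (\ref{intro1}) transfers bounds from one formulation to another in many problems where none of the three values is known.

When both regimes are L\'evy processes we obtain two further results. Theorem \ref{CusumThm} says that if a CUSUM rule has worst-case delay $y$ and mean time to false alarm $\gamma_0$, then
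\begin{quote}
\emph{a rule with mean time to false alarm $\gamma$ can keep its conditional delay at or below $y$ for at most a fraction $\gamma_0/\gamma$ of the time.}
\end{quote}
This bound is attained for every $\gamma\ge\gamma_0$. It contains the main theorem of \cite{FLO}, and it also covers exponential penalties. Theorem \ref{GapThm} says that, for the linear penalty and every $\gamma$,
\begin{align}\label{intro2}
\Pi_L(\gamma)\le\min\Big\{\Pi_S(\gamma)+\frac1C,\ 2\,\Pi_S(\gamma)\Big\},
\end{align}
where $C$ is the Chernoff information per unit time. Both constants are sharp, and no moment condition is needed. So CUSUM, even when judged by its worst case, is within $1/C$ of optimal under all three criteria. All of these results have Bayesian versions, which are proved at the same time.

The proof of (\ref{intro1}) studies the optimal stopping problem behind $\Pi_S$. We show that its smallest solution is slowest when the change occurs at time zero, and that this delay is at most the Lagrange multiplier of the false alarm constraint. The first property is the one exploited by Lorden \cite{Lorden} in his construction of detection rules from one-sided tests. The proof of Theorem \ref{CusumThm} passes through discrete time, as in \cite{FLO}. There we use the conditional delay of the competing rule as a state variable, in the way promised utilities are used in the theory of dynamic contracts \cite{SS}. This gives a short argument which shows that a large family of likelihood ratio recursions are exactly optimal, each for its own criterion, and it also leads to a converse (Theorem \ref{DiscThm}). Stationarity and independence of the pre-change increments are used throughout, and we make no claim for dependent pre-change data.

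Section \ref{Framework} defines the model and the criteria. Section \ref{Results} contains the results, first in discrete time and then in continuous time. Three supplementary proofs are given in the appendix.

\section{Probabilistic framework}\label{Framework}

Let $X$ be the canonical process on the space of c\`adl\`ag paths in $\bbr^m$ that start at the origin, and let $\theta_t\omega:=\omega(t+\cdot)-\omega(t)$ be the shift. Let $(\calF_t)_{t\ge0}$ be the right-continuous filtration generated by $X$ and by an independent uniform variable that is known at time zero. Further randomization can be modeled by adding coordinates to $X$ that are not affected by the change.

Under the pre-change law $\bbp_\infty$, the process $X$ is a L\'evy process. The post-change law $\bbp_0$ is \emph{any} law of $X$ that is absolutely continuous with respect to $\bbp_\infty$ on every $\calF_t$. We write $L=(L_t)_{t\ge0}$ for its right-continuous density process. Under $\bbp_\tau$, the path up to time $\tau$ is distributed as under $\bbp_\infty$, and $\theta_\tau X$ is independent of it and has law $\bbp_0$. Hence $\bbp_\tau=\bbp_\infty$ on $\calF_\tau$, and
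\begin{align}\label{density}
\frac{d\bbp_\tau}{d\bbp_\infty}\Big|_{\calF_{\tau+u}}=L_u\circ\theta_\tau,\qquad\tau,u\ge0.
\end{align}
A stopping time of the $\bbp_\infty$-augmented filtration has a version that is an $(\calF_t)$-stopping time. By (\ref{density}), two such versions agree almost surely under every $\bbp_\tau$, so we do not distinguish between them.

We call $(\bbp_\infty,\bbp_0)$ a \emph{L\'evy pair} if $X$ is also a L\'evy process under $\bbp_0$, and the two laws are distinct and equivalent on every $\calF_t$. This is the setting of \cite{FLO}. In that case $U:=\log L$ is a L\'evy process under both laws, and $L_u\circ\theta_\tau=L_{\tau+u}/L_\tau$ almost surely \cite[Sec.\ 33]{Sato}.

A \emph{penalty} is a nondecreasing, left-continuous function $f:[0,\infty)\to[0,\infty)$ with $f(0)=0$. Equivalently, $f(t)=F([0,t))$ for a locally finite measure $F$, and this formula also defines $f(\infty)$. Examples are the deadline penalty $\one_{\{t>t_0\}}$ and the family
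\begin{align*}
f_\alpha(t):=\int_0^te^{\alpha s}\,ds,\qquad\alpha\in\bbr,
\end{align*}
which consists of the linear penalty $f_0$ and the exponential penalties of \cite{Poor}. The conditional delay of a stopping time $T$ is
\begin{align*}
D_\tau(T):=\E_\tau\big(f((T-\tau)^+)\,\big|\,\calF_\tau\big),\qquad\tau\ge0.
\end{align*}
Integrating over the post-change path gives a jointly measurable version.

To treat the minimax and Bayesian problems together, fix $\lambda\ge0$ and measure false alarms by
\begin{align*}
\gamma(T):=\frac{\E_\infty\int_0^Te^{-\lambda t}\,dt}{\E_\infty e^{-\lambda T}},\qquad\calT_\gamma:=\{T:\gamma\le\gamma(T)<\infty\}.
\end{align*}
For $\lambda=0$ the denominator is read as $1$, so that $\gamma(T)=\E_\infty T$. For $\lambda>0$, let $\tau$ have the exponential prior with rate $\lambda$. The probability of a false alarm is then $\E_\infty e^{-\lambda T}=1/(1+\lambda\gamma(T))$, so $\gamma(T)\ge\gamma$ is the usual Bayesian constraint.

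For $0<\gamma(T)<\infty$, the \emph{delay profile} of $T$ is the probability measure on $[0,\infty]$ given by
\begin{align*}
\mu_T(B):=\frac{\int_0^\infty e^{-\lambda\tau}\,\bbp_\infty\big(T>\tau,\ D_\tau(T)\in B\big)\,d\tau}{\int_0^\infty e^{-\lambda\tau}\,\bbp_\infty(T>\tau)\,d\tau}.
\end{align*}
For $\lambda>0$, this is the law of $D_\tau(T)$ given that there is no false alarm. For $\lambda=0$, $\mu_T(B)$ is the long-run fraction of time that the conditional delay spends in $B$ when the rule is restarted after each false alarm. The criteria of Shiryaev, Pollak and Lorden are
\begin{align*}
d_S(T):=\int x\,\mu_T(dx),\qquad d_P(T):=\sup_{\tau}\E_\infty\big(D_\tau(T)\,\big|\,T>\tau\big),\qquad d_L(T):=\sup_{\tau\ge0}\esssup D_\tau(T),
\end{align*}
where the supremum in $d_P$ is over those $\tau$ with $\bbp_\infty(T>\tau)>0$. Their infima over $\calT_\gamma$ are denoted by $\Pi_S(\gamma)$, $\Pi_P(\gamma)$ and $\Pi_L(\gamma)$. Since $d_S\le d_P\le d_L$, we have $\Pi_S\le\Pi_P\le\Pi_L$. Truncation at a large fixed time shows that admitting rules with $\gamma(T)=\infty$ would not change $\Pi_P$ or $\Pi_L$.

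\section{Worst-case and average-case delays}\label{Results}

We start with independent observations in discrete time, and then turn to the model of Section \ref{Framework}. Of the continuous-time results, only Theorem \ref{CusumThm} depends on the discrete-time theory.

\subsection{Discrete time}\label{Discrete}

Consider any filtered probability space, with filtration $(\calG_k)_{k\ge0}$, that carries identically distributed variables $\Lambda_k>0$, $k\ge1$, of mean one. Assume that $\Lambda_k$ is $\calG_k$-measurable and independent of $\calG_{k-1}$. The underlying probability is the pre-change law, $\Lambda_k$ is the likelihood ratio of the $k$-th observation, and the filtration may contain auxiliary randomness.

Fix $a>0$ and $0<\beta\le1$, and set $Y_k:=a\Lambda_k/\beta$. For a stopping time $N$ with values in $\{0,1,\dots,\infty\}$, define
\begin{align*}
\hat D_k(N):=\E\Big(\sum_{k\le j<N}a^{j-k}\Lambda_{k+1}\cdots\Lambda_j\,\Big|\,\calG_k\Big),\qquad\hat\gamma(N):=\frac{\E\sum_{k<N}\beta^k}{\E\beta^N},
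\end{align*}
with $\beta^N:=1$ if $\beta=1$. Thus $\hat D_k(N)$ is the conditional delay when the change follows the $k$-th observation and a delay of $n$ steps costs $1+a+\dots+a^{n-1}$. It vanishes on $\{N\le k\}$, and
\begin{align}\label{Drec}
\hat D_k=1+a\,\E\big(\Lambda_{k+1}\hat D_{k+1}\,\big|\,\calG_k\big)\qquad\text{on }\{N>k\}.
\end{align}

Let $0<h<\infty$, and let $\xi:[0,h)\to(0,\infty]$ be nondecreasing with $\xi(s)\ge s$. Set
\begin{align}\label{recursion}
\hat S_0:=0,\qquad\hat S_{k+1}:=\xi(\hat S_k)\,Y_{k+1},\qquad N^*:=\inf\{k\ge0:\hat S_k\ge h\}.
\end{align}
Recursions of this form were used for numerical purposes in \cite{MPT}. CUSUM corresponds to $\xi(s)=\max(s,1)$, and the Shiryaev and Shiryaev--Roberts rules correspond to $\xi(s)=1+s$. The \emph{delay function} $u(s)$ is the value of $\hat D_0(N^*)$ when the recursion is started from $s$ instead of $0$. It is nonincreasing and vanishes on $[h,\infty]$, and $\hat D_k(N^*)=u(\hat S_k)$ for $k\le N^*$. We call $N^*$ a \emph{recursive rule} if it is almost surely finite and $u(0)<\infty$.

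With any nonincreasing $u:[0,\infty]\to[0,\infty)$ of bounded support, we associate the functions
\begin{align}\label{uw}
\bar u(s):=1+a\,\E\big(\Lambda_1u(sY_1)\big),\qquad w(x):=\int_0^\infty(u(s)-x)^+ds,\qquad\bar w(x):=\int_0^\infty(\bar u(s)-x)^+ds.
\end{align}
Note that $\bar w(x)\le\bar w(1)=\beta w(0)<\infty$ for $x\ge1$.

\begin{thm}\label{DiscThm}
\hfill
\begin{itemize}
\item[(i)] Let $N^*$ be a recursive rule with delay function $u$. Then $\Psi:=\bar w-w$ is nonnegative and nonincreasing on $[1,\infty]$, and every stopping time $N$ satisfies
\begin{align}\label{master}
\E\sum_{k<N}\beta^k\,\Psi\big(\hat D_k(N)\big)\le w(0)\,\E\beta^N,
\end{align}
with equality for $N=N^*$.
\item[(ii)] Conversely, let $a=\beta=1$ and assume that the law of $\Lambda_1$ has no atoms. Let $\psi:[1,\infty]\to[0,\infty)$ be nonincreasing and left-continuous, with $\psi(1)>0$ and $\psi(x_0)=0$ for some $x_0<\infty$. Then there is a recursive rule $N^*$ that maximizes $\E\sum_{k<N}\psi(\hat D_k(N))$ over all stopping times, and $\psi(\hat D_k(N^*))>0$ for $k<N^*$.
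\end{itemize}
\end{thm}

For CUSUM, part (i) leads to the following statement.

\begin{prop}\label{DiscCusum}
Let $N^*$ be a recursive rule with $\xi(s)=\max(s,1)$, and let $\hat y:=u(0)$ be its worst-case delay. Then $\hat\gamma(N^*)<\infty$, and every stopping time $N$ satisfies
\begin{align*}
\E\sum_{k<N}\beta^k\,\one_{\{\hat D_k(N)\le\hat y\}}\le\hat\gamma(N^*)\,\E\beta^N.
\end{align*}
\end{prop}

\begin{rem}
\hfill
\begin{itemize}
\item[(i)] If the worst-case delay of $N$ is at most $\hat y$, the proposition reduces to $\hat\gamma(N)\le\hat\gamma(N^*)$. For $\beta=1$, this is the theorem of Moustakides \cite{Mou86} ($a=1$) and of Poor \cite{Poor} ($a\ne1$), with the objective and the constraint interchanged.
\item[(ii)] For $\xi(s)=1+s$ we have $u(s)=\bar u(1+s)$ on $[0,h)$. Hence $\Psi(x)\ge\int_0^1\bar u(s)\,ds-x$, with equality for $\bar u(1+h)\le x\le\bar u(1)$. So (\ref{master}) shows that $N^*$ has the smallest average delay among rules with $\hat\gamma(N^*)\le\hat\gamma(N)<\infty$. For $a=1$, this is the optimality of Shiryaev's rule \cite{Shir63} if $\beta<1$, and of the Shiryaev--Roberts rule \cite{PT} if $\beta=1$.
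\item[(iii)] Let $\Phi$ be nondecreasing and left-continuous, and let $\Phi(1)<g<\sup\Phi$. Apply part (ii) to $\psi=(g-\Phi)^+$. The resulting rule minimizes $\E\sum_{k<N}\Phi(\hat D_k(N))/\E N$ subject to $\E N^*\le\E N<\infty$. Thus a one-dimensional statistic suffices for every such criterion, whether or not $\Phi$ is convex.
\end{itemize}
\end{rem}

Both parts of the theorem come from the next lemma. Part (ii) is proved in the appendix.

\begin{lem}\label{OneStep}
Let $u$ be as in (\ref{uw}), and let $N$ be a stopping time. Then
\begin{align*}
\bar w(\hat D_k)\le\beta\,\E\big(w(\hat D_{k+1})\,\big|\,\calG_k\big)\qquad\text{on }\{N>k\}.
\end{align*}
Equality holds if, on this event, $\hat D_{k+1}=u(s_kY_{k+1})$ for some $\calG_k$-measurable $s_k\in[0,\infty]$.
\end{lem}

\noindent\textbf{Proof:} We may assume $\hat D_k<\infty$. Subtracting (\ref{Drec}) from the definition of $\bar u$ and taking positive parts gives
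\begin{align}\label{pospart}
(\bar u(s)-\hat D_k)^+\le a\,\E\Big(\Lambda_{k+1}\big(u(sY_{k+1})-\hat D_{k+1}\big)^+\,\Big|\,\calG_k\Big).
\end{align}
Integrate over $s>0$, substitute $r=sY_{k+1}$ on the right, and use $a\Lambda_{k+1}/Y_{k+1}=\beta$. This proves the inequality. If $\hat D_{k+1}=u(s_kY_{k+1})$, then $u(sY_{k+1})-\hat D_{k+1}$ is nonnegative for $s\le s_k$ and nonpositive for $s>s_k$. So (\ref{pospart}) is then an equality for every $s$.\hfill\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{DiscThm}-(i)}

\noindent For $s<h$ we have $u(s)=\bar u(\xi(s))\le\bar u(s)$. Therefore $u\le\bar u$ everywhere, and $(\bar u(s)-x)^+-(u(s)-x)^+$ is nonnegative and nonincreasing in $x$. The same is then true of $\Psi$. By Lemma \ref{OneStep},
\begin{align*}
\beta^k\Psi(\hat D_k)\le\E\big(\beta^{k+1}w(\hat D_{k+1})-\beta^kw(\hat D_k)\,\big|\,\calG_k\big)\qquad\text{on }\{N>k\}.
\end{align*}
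Summing over $k<N\wedge n$ yields
\begin{align*}
\E\sum_{k<N\wedge n}\beta^k\Psi(\hat D_k)\le\E\big(\beta^{N\wedge n}w(\hat D_{N\wedge n})\big)-\E w(\hat D_0).
\end{align*}
Since $0\le w\le w(0)$, (\ref{master}) follows as $n\to\infty$. For $N=N^*$ the last display is an equality, by the lemma with $s_k=\xi(\hat S_k)$. Moreover, $w(\hat D_0)=w(u(0))=0$ and $w(\hat D_{N^*})=w(0)$. Bounded convergence then gives equality in (\ref{master}).\hfill\qed

\medskip
\noindent\textbf{Proof of Proposition \ref{DiscCusum}}

\noindent We first check that $\Psi(\hat D_k(N^*))=\Psi(\hat y)$ for $k<N^*$. If $h\le1$, then $\hat D_k(N^*)=\hat y$ for all such $k$. If $h>1$, then $\hat D_k(N^*)\in[\bar u(h),\hat y]$. In this case $u=\hat y\le\bar u$ on $[0,1]$ and $u=\bar u$ on $[1,h)$, so $\Psi(x)=\int_0^1(\bar u(s)-\hat y)\,ds$ for every $x\in[\bar u(h),\hat y]$.

Next, $\bar u(0+)=1+a\hat y>\hat y$. This is clear if $a\ge1$. If $a<1$, then $\hat y<1/(1-a)$, because $N^*$ is finite and the $\Lambda_k$ are positive. It follows that $\Psi(\hat y)=\bar w(\hat y)>0$.

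Equality in (\ref{master}) now reads $\hat\gamma(N^*)=w(0)/\Psi(\hat y)$. For a general $N$, insert the bound $\Psi(x)\ge\Psi(\hat y)\one_{\{x\le\hat y\}}$ into (\ref{master}).\hfill\qed

\subsection{Continuous time}

We return to the model of Section \ref{Framework}. The following theorem is the main result of the paper. It applies to any post-change law $\bbp_0$, any penalty $f$, and any $\lambda\ge0$.

\begin{thm}\label{Main}
The function $G(\gamma):=\gamma\,\Pi_S(\gamma)$ is finite and convex. If $G'$ denotes its right derivative, then for every $\gamma>0$,
\begin{align}\label{main1}
\Pi_S(\gamma)\le\Pi_P(\gamma)\le\Pi_L(\gamma)\le G'(\gamma)=\Pi_S(\gamma)+\gamma\,\Pi_S'(\gamma).
\end{align}
Consequently,
\begin{align}\label{main2}
\frac1\gamma\int_0^\gamma\Pi_L(x)\,dx\le\Pi_S(\gamma)\le\Pi_L(\gamma).
\end{align}
\end{thm}

\begin{rem}\label{MainRem}
\hfill
\begin{itemize}
\item[(i)] By convexity, (\ref{main1}) implies that for every $r>1$,
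\begin{align*}
\Pi_L(\gamma)-\Pi_S(\gamma)\le\frac r{r-1}\big(\Pi_S(r\gamma)-\Pi_S(\gamma)\big).
\end{align*}
Together with (\ref{main2}), this transfers asymptotic results between the criteria. If $\Pi_S$ or $\Pi_L$ is slowly varying at infinity, then all three values are asymptotically equivalent. If $\Pi(2\gamma)-\Pi(\gamma)\le M$ for all $\gamma$, where $\Pi$ is either $\Pi_S$ or $\Pi_L$, then the three values differ by at most $2M$. If $\Pi_S(\gamma)=c_1\log\gamma+c_2+o(1)$, then $\Pi_L(\gamma)\le\Pi_S(e\gamma)+o(1)$. In the last case, protection against the worst case costs asymptotically at most a factor $e$ in the false alarm rate.
\item[(ii)] Suppose that the post-change law is one of $Q_1,\dots,Q_n$, and that a finite group of linear maps preserves $\bbp_\infty$ and permutes these laws transitively. Examples are a drift of unknown sign and a change in one of several identical channels. Let $\bbp_0$ be the average of the $Q_i$. Then the rule in Lemma \ref{Key} below is invariant under the group, being the smallest solution of an invariant problem, so it has the same worst-case delay under every $Q_i$. Hence (\ref{main1}) remains true when the criteria of Pollak and Lorden are also maximized over $i$.
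\item[(iii)] The theorem also holds in discrete time, for i.i.d.\ pre-change observations and any locally absolutely continuous law of the post-change sequence. One replaces integrals by sums in the proof and takes $\epsilon=1$ in the last step of Lemma \ref{Key}.
\end{itemize}
\end{rem}

For a L\'evy pair and the penalty $f_\alpha$, define the CUSUM process and the CUSUM stopping time by
\begin{align}\label{cusum}
S_t:=\sup_{0\le\tau\le t}e^{(\alpha+\lambda)(t-\tau)}\frac{L_t}{L_\tau},\qquad T_h:=\inf\{t\ge0:S_t\ge h\},\quad h>1.
\end{align}
The classical rule is the case $\alpha=\lambda=0$.

\begin{thm}\label{CusumThm}
Consider a L\'evy pair, and let $f=f_\alpha$ with $\alpha\in\bbr$. Let $h>1$ be such that $y:=\E_0f(T_h)$ and $\gamma(T_h)$ are finite. Then every stopping time with $0<\gamma(T)<\infty$ satisfies
\begin{align}\label{weak}
\mu_T([0,y])\le\frac{\gamma(T_h)}{\gamma(T)}.
\end{align}
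Equality holds for $T=t_0+T_h\circ\theta_{t_0}$, for any $t_0\ge0$. Moreover, $T_h$ solves Lorden's problem:
\begin{align*}
d_L(T_h)=y=\Pi_L(\gamma(T_h)).
\end{align*}
\end{thm}

For the linear penalty, the gap in (\ref{main1}) is bounded uniformly in $\gamma$. Define
\begin{align*}
\kappa:=\int_0^\infty\E_0\Big(\frac1{\sup_{s\le t}L_s}\Big)dt,\qquad C:=\sup_{0<z<1}\big(-\log\E_\infty L_1^z\big),
\end{align*}
so that $C$ is the Chernoff information per unit time.

\begin{thm}\label{GapThm}
Consider a L\'evy pair, and let $f(t)=t$. Then $\kappa\le1/C$, and for every $\lambda\ge0$ and $\gamma>0$,
\begin{align}\label{gap}
\Pi_L(\gamma)\le\Pi_S(\gamma)+\kappa,\qquad\Pi_L(\gamma)\le2\,\Pi_S(\gamma).
\end{align}
\end{thm}

The next proposition, proved in the appendix, shows that these comparisons cannot be improved.

\begin{prop}\label{Sharp}
Let $X$ be a Poisson process whose intensity changes from $1$ to $\epsilon\in[0,1)$.
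\begin{itemize}
\item[(i)] If $\epsilon=0$ and $f$ is continuous and strictly increasing, then $\Pi_L(\gamma)=G'(\gamma)$ for all $\gamma>0$ and $\lambda\ge0$.
\item[(ii)] If $f(t)=t$ and $\lambda=0$, then the suprema of $C\,(\Pi_L(\gamma)-\Pi_S(\gamma))$ and of $\Pi_L(\gamma)/\Pi_S(\gamma)$, over $0<\epsilon<1$ and $\gamma>0$, are equal to $1$ and $2$, respectively.
\end{itemize}
\end{prop}

\begin{rem}
\hfill
\begin{itemize}
\item[(i)] As $t_0$ increases, $\gamma(t_0+T_h\circ\theta_{t_0})$ takes every value $\gamma\ge\gamma(T_h)$. So for each such $\gamma$, Theorem \ref{CusumThm} solves the problem of maximizing $\mu_T([0,y])$ over $\calT_\gamma$. Its last assertion is the main theorem of \cite{FLO} when $\alpha=\lambda=0$. When $\lambda=0$ and $\alpha\neq0$, it gives the extension to exponential penalties proposed there.
\item[(ii)] For $\alpha=0$ the finiteness assumptions of Theorem \ref{CusumThm} always hold. Indeed, $T_h$ is then finite with positive probability under both laws, and $T_h\le t+T_h\circ\theta_t$ makes its tails decay geometrically. Hence Theorems \ref{CusumThm} and \ref{GapThm} give
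\begin{align*}
d_L(T_h)\le d_S(T)+\kappa\qquad\text{for every }h>1\text{ and every }T\in\calT_{\gamma(T_h)}.
\end{align*}
\item[(iii)] If $U$ has no positive jumps, its mean passage time to the level $x$ under $\bbp_0$ is $x/I$, where $I=\E_0U_1$ is the Kullback--Leibler information. In this case $\kappa=1/I$. For a standard Brownian motion that acquires a drift $\nu$, this equals $2/\nu^2$.
\end{itemize}
\end{rem}

We now prepare the proof of Theorem \ref{Main}. For $\gamma(T)<\infty$, let
\begin{align*}
c(T):=\frac{\int_0^\infty e^{-\lambda t}\,\E_tf((T-t)^+)\,dt}{\E_\infty e^{-\lambda T}},
\end{align*}
so that $c(T)=\gamma(T)d_S(T)$ if $\gamma(T)>0$. Define the generalized Shiryaev--Roberts statistic
\begin{align*}
R_s:=\int_{[0,s]}e^{\lambda u}\,(L_u\circ\theta_{s-u})\,F(du),\qquad s\ge0.
\end{align*}
For $s\ge\tau$, the restarted statistic $R_{s-\tau}\circ\theta_\tau$ is the same integral taken over $[0,s-\tau]$. Hence
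\begin{align}\label{Rmono}
R_{s-\tau}\circ\theta_\tau\le R_s.
\end{align}
By (\ref{density}), $\E_tf((T-t)^+)=\int\E_\infty\big((L_u\circ\theta_t)\one_{\{T>t+u\}}\big)F(du)$. Fubini's theorem and the substitution $s=t+u$ then give, for every $\tau\ge0$,
\begin{align}\label{fubini}
\int_\tau^\infty e^{-\lambda t}\,\E_tf((T-t)^+)\,dt=\E_\infty\int_\tau^{T\vee\tau}e^{-\lambda s}\,(R_{s-\tau}\circ\theta_\tau)\,ds.
\end{align}
Taking $\tau=0$ and using monotone convergence, we see that
\begin{align}\label{trunc}
\big(\gamma(T\wedge n),c(T\wedge n)\big)\to\big(\gamma(T),c(T)\big),\qquad n\to\infty.
\end{align}
Given constants $g,K\ge0$, set
\begin{align}\label{Z}
Z_t:=\int_0^te^{-\lambda s}(g-R_s)\,ds-Ke^{-\lambda t}.
\end{align}
Since $\E_\infty R_s\le e^{\lambda s}F([0,s])$, this process is continuous, and $\sup_{t\le n}|Z_t|$ is integrable for every $n$. For bounded $T$, (\ref{fubini}) shows that
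\begin{align}\label{EZ}
\E_\infty Z_T=\big(g\gamma(T)-c(T)-K\big)\,\E_\infty e^{-\lambda T}.
\end{align}

\begin{lem}\label{Key}
Let $g>0$ and $n>0$. The supremum
\begin{align*}
K:=\sup\{g\gamma(T)-c(T):T\le n\}
\end{align*}
is attained by a stopping time $T^*$ of $X$ that satisfies $T^*\le\tau+T^*\circ\theta_\tau$ almost surely, for every $\tau\ge0$. Moreover,
\begin{align*}
d_L(T^*)=\E_0f(T^*)\le g.
\end{align*}
\end{lem}

\noindent\textbf{Proof:} We have $0\le K\le gne^{\lambda n}$, and (\ref{EZ}) gives $\sup_{T\le n}\E_\infty Z_T=0$. Conditioning on the auxiliary uniform variable shows that the supremum over stopping times of $X$ alone is also zero.

We use the following standard result \cite[Thm.\ 2.2]{PeskirShiryaev}. If a reward process on a finite horizon is adapted and continuous, and its absolute value has an integrable supremum, then there is an optimal stopping time that is almost surely at most every other optimal stopping time. Let $T^*$ be this smallest optimal time for $Z$ on $[0,n]$, in the filtration of $X$. By (\ref{EZ}), it attains $K$.

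Fix $\tau\ge0$, and consider the reward process restarted at time $\tau$,
\begin{align*}
Z^{(\tau)}_t:=e^{-\lambda\tau}\,Z_{t-\tau}\circ\theta_\tau=\int_\tau^te^{-\lambda s}\big(g-R_{s-\tau}\circ\theta_\tau\big)ds-Ke^{-\lambda t},\qquad t\ge\tau.
\end{align*}
Under $\bbp_\infty$, the path $\theta_\tau X$ is independent of the past and has the same law as $X$. Conditioning on the past, we obtain
\begin{align}\label{fresh}
\E_\infty Z^{(\tau)}_\sigma\le0\qquad\text{for every stopping time }\sigma\text{ with }\tau\le\sigma\le\tau+n,
\end{align}
with equality for $\sigma=T':=\tau+T^*\circ\theta_\tau$. By (\ref{Rmono}), the increments of $Z$ after time $\tau$ are at most those of $Z^{(\tau)}$. Therefore
\begin{align*}
Z_{T^*}-Z_{T^*\wedge T'}=Z_{T^*\vee T'}-Z_{T'}\le Z^{(\tau)}_{T^*\vee T'}-Z^{(\tau)}_{T'}.
\end{align*}
The right-hand side has nonpositive mean by (\ref{fresh}), so $T^*\wedge T'$ is optimal too. By minimality, $T^*\le T'$ almost surely under $\bbp_\infty$, and hence also under $\bbp_\tau$. It follows that
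\begin{align*}
D_\tau(T^*)\le\E_\tau\big(f(T^*\circ\theta_\tau)\,\big|\,\calF_\tau\big)=\E_0f(T^*)=D_0(T^*).
\end{align*}
Thus $d_L(T^*)=\E_0f(T^*)$.

It remains to bound this number by $g$. Write $\delta(t):=\E_tf((T^*-t)^+)$. By (\ref{fubini}) and (\ref{fresh}), for every $\epsilon>0$,
\begin{align*}
0\le\E_\infty Z_{T^*}-\E_\infty Z^{(\epsilon)}_{T^*\vee\epsilon}
&=\int_0^\epsilon e^{-\lambda t}\big(g\,\bbp_\infty(T^*>t)-\delta(t)\big)dt-K\,\E_\infty\big(e^{-\lambda T^*}-e^{-\lambda(T^*\vee\epsilon)}\big)\\
&\le\int_0^\epsilon e^{-\lambda t}\big(g-\delta(t)\big)dt.
\end{align*}
Hence $\liminf_{t\downarrow0}\delta(t)\le g$. On the other hand, (\ref{density}) gives
\begin{align*}
\big|\delta(t)-\E_0f((T^*-t)^+)\big|\le f(n)\,\E_\infty\big|L_n\circ\theta_t-L_n\big|.
\end{align*}
The right-hand side tends to zero as $t\downarrow0$. Indeed, $H\circ\theta_t\to H$ in $L^1(\bbp_\infty)$ when $H$ is a bounded continuous function of finitely many values of $X$. This extends by density to all integrable functionals of $X$, because the shifts preserve $\bbp_\infty$. Finally, $\E_0f((T^*-t)^+)\uparrow\E_0f(T^*)$ as $t\downarrow0$, since $f$ is left-continuous. We conclude that $\E_0f(T^*)\le g$.\hfill\qed

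\medskip
\noindent\textbf{Proof of Theorem \ref{Main}}

\noindent Choosing at random between two rules at time zero mixes the numerators and the common denominator of $\gamma(T)$ and $c(T)$ linearly. So the set of finite pairs $(\gamma(T),c(T))$ is convex. It contains $(0,0)$, and deterministic times provide a pair for every value of $\gamma(T)$. Mixing with $T=0$ lowers $\gamma(T)$ to any smaller positive value without changing $d_S(T)$. It follows that
\begin{align}\label{Gdef}
G(\gamma)=\inf\{c(T):\gamma(T)=\gamma\},
\end{align}
and that $G$ is finite, nonnegative and convex, with $G(0+)=0$. We set $G(0):=0$.

Fix $\gamma>0$ and $g>G'(\gamma)$. The concave function $x\mapsto gx-G(x)$ has a positive right derivative at $\gamma$. So its maximum over $[0,\gamma]$ is $g\gamma-G(\gamma)$, and it takes a larger value somewhere to the right of $\gamma$. By (\ref{Gdef}) and (\ref{trunc}), the constant in Lemma \ref{Key} satisfies $K>g\gamma-G(\gamma)$ when $n$ is large. For the corresponding rule $T^*$ we get
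\begin{align*}
g\gamma(T^*)-G(\gamma(T^*))\ge g\gamma(T^*)-c(T^*)=K>\max_{0\le x\le\gamma}\big(gx-G(x)\big).
\end{align*}
This forces $\gamma(T^*)>\gamma$, and so $\Pi_L(\gamma)\le d_L(T^*)\le g$. Letting $g\downarrow G'(\gamma)$ proves (\ref{main1}). Integrating $\Pi_L\le G'$ over $(0,\gamma)$ gives (\ref{main2}).\hfill\qed

\medskip
For Theorem \ref{CusumThm} we sample the process. Given $\Delta\in\{2^{-j}:j\ge0\}$, we use the notation of Section \ref{Discrete} with
\begin{align*}
\Lambda_k=L_{k\Delta}/L_{(k-1)\Delta},\qquad a=e^{\alpha\Delta},\qquad\beta=e^{-\lambda\Delta}.
\end{align*}
Note that $f=f_\alpha$ satisfies $f(n\Delta)=f(\Delta)(1+a+\dots+a^{n-1})$ and $f(\Delta+t)=f(\Delta)+af(t)$. The next lemma is proved in the appendix.

\begin{lem}\label{Approx}
Under the assumptions of Theorem \ref{CusumThm}, let $y'<y$. There is a threshold $h'\in(1,h)$ for which the discrete CUSUM rules $N^*_\Delta$ have the following properties.
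\begin{itemize}
\item[(i)] For all small $\Delta$, $N^*_\Delta$ is a recursive rule, and its worst-case delay $\hat y_\Delta$ satisfies $f(\Delta)\hat y_\Delta\ge f(\Delta)+ay'$.
\item[(ii)] $\limsup_{\Delta\to0}\Delta\,\hat\gamma(N^*_\Delta)\le\gamma(T_h)$.
\end{itemize}
\end{lem}

\noindent\textbf{Proof of Theorem \ref{CusumThm}}

\noindent Rounding $T$ up to a grid increases its delay, so we first shorten it slightly. Let $\eta$ be an independent exponential variable with rate $\epsilon>0$. The function $\phi:=f_{\alpha-\epsilon}\circ f_\alpha^{-1}$ has derivative $\exp(-\epsilon f_\alpha^{-1})$. It is therefore increasing and concave, and $y':=\phi(y)<y$, since $y>0$. Take $N^*_\Delta$ as in Lemma \ref{Approx}, with $\Delta$ small.

Fix $r\in[0,\Delta)$ and put $t_k:=r+k\Delta$. Let $\calG_k$ be generated by $\calF_{t_k}$ and the events $\{\eta\le s\}$, $s\le t_k$, and define
\begin{align*}
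N:=\inf\{k\ge0:t_k\ge T\wedge\eta\}.
\end{align*}
The likelihood ratios $L_{t_k}/L_{t_{k-1}}$ satisfy the assumptions of Section \ref{Discrete}, and their law does not depend on $r$. We have $\E f_\alpha(t\wedge\eta)=f_{\alpha-\epsilon}(t)$. So on $\{N>k\}=\{T\wedge\eta>t_k\}$, the lack of memory of $\eta$ and Jensen's inequality give
\begin{align*}
f(\Delta)\hat D_k(N)&\le\E_{t_k}\big(f_\alpha(\Delta+T\wedge\eta-t_k)\,\big|\,\calG_k\big)\\
&=f(\Delta)+a\,\E_{t_k}\big(f_{\alpha-\epsilon}(T-t_k)\,\big|\,\calF_{t_k}\big)\le f(\Delta)+a\,\phi\big(D_{t_k}(T)\big).
\end{align*}
By Lemma \ref{Approx}-(i), on this event $D_{t_k}(T)\le y$ implies $\hat D_k(N)\le\hat y_\Delta$. We now apply Proposition \ref{DiscCusum}, multiply by $e^{-\lambda r}$, and use $e^{-\lambda r}\beta^N\le e^{-\lambda(T\wedge\eta)}$. The result is
\begin{align*}
\sum_{k\ge0}e^{-(\lambda+\epsilon)t_k}\,\bbp_\infty\big(T>t_k,\ D_{t_k}(T)\le y\big)\le\hat\gamma(N^*_\Delta)\,\E_\infty e^{-\lambda(T\wedge\eta)}.
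\end{align*}
Integrate over $r\in[0,\Delta)$, let $\Delta\to0$ using Lemma \ref{Approx}-(ii), and then let $\epsilon\to0$. We obtain
\begin{align*}
\int_0^\infty e^{-\lambda t}\,\bbp_\infty\big(T>t,\ D_t(T)\le y\big)\,dt\le\gamma(T_h)\,\E_\infty e^{-\lambda T},
\end{align*}
which is (\ref{weak}).

From (\ref{cusum}) we have $T_h\le\tau+T_h\circ\theta_\tau$, and therefore $d_L(T_h)=y$. For $T=t_0+T_h\circ\theta_{t_0}$, it follows that $D_t(T)\le y$ for all $t\ge t_0$. These values of $t$ already contribute $\gamma(T_h)\E_\infty e^{-\lambda T}$ to the last integral, so equality holds.

Finally, suppose that $T\in\calT_{\gamma(T_h)}$ and $d_L(T)<y$. For small $s>0$ we then have $d_L(T+s)\le f(s)+e^{\alpha s}d_L(T)\le y$, so that $\mu_{T+s}([0,y])=1$. Since $\gamma(T_h)<\gamma(T+s)<\infty$, this contradicts (\ref{weak}). Hence $\Pi_L(\gamma(T_h))=y$.\hfill\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{GapThm}}

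\noindent For $0<z<1$ we have $1/\sup_{s\le t}L_s\le\min(1,1/L_t)\le L_t^{z-1}$, and $\E_0L_t^{z-1}=(\E_\infty L_1^z)^t$. Integrating over $t$ and optimizing over $z$ gives $\kappa\le1/C$.

Fix $\gamma>0$, and define $Z$ by (\ref{Z}) with
\begin{align*}
g:=G'(\gamma),\qquad K:=g\gamma-G(\gamma)=\sup_{x\ge0}\big(gx-G(x)\big).
\end{align*}
By Theorem \ref{Main}, $\Pi_L(\gamma)-\Pi_S(\gamma)\le K/\gamma$. So the first inequality in (\ref{gap}) will follow if we show that $K\le\kappa\gamma$.

In the present case $R_t=\int_0^te^{\lambda(t-\tau)}(L_t/L_\tau)\,d\tau$. For $r\ge0$, let $R^r_t:=re^{\lambda t}L_t+R_t$ be the same Markov process started from $r$, and let $Z^r$ be given by (\ref{Z}) with $R^r$ in place of $R$. Taking suprema over bounded stopping times, define
\begin{align*}
v(r):=\sup_T\E_\infty Z^r_T=\sup_T\big(\E_\infty Z_T-r\,\E_0T\big).
\end{align*}
We have $v\ge-K$, and $v(0)=0$ by (\ref{trunc}), (\ref{EZ}) and (\ref{Gdef}). As a finite supremum of nonincreasing affine functions, $v$ is convex, nonincreasing and continuous on $[0,\infty)$.

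By the strong Markov property, bounded stopping times $\sigma\le T$ satisfy
\begin{align}\label{dpp}
\E_\infty\big(Z^r_T-Z^r_\sigma\,\big|\,\calF_\sigma\big)\le e^{-\lambda\sigma}\big(v(R^r_\sigma)+K\big).
\end{align}
For a given $\sigma$, the means of the two sides can be made arbitrarily close by the choice of $T$. To do so, split a large compact interval into finitely many short ones, and continue after $\sigma$ with a nearly optimal rule for the interval that contains $R^r_\sigma$.

A change of measure gives $\E_\infty(e^{-\lambda\sigma}R_\sigma)=\int_0^\infty e^{-\lambda\tau}\bbp_\tau(\sigma>\tau)\,d\tau=\gamma(\sigma)\E_\infty e^{-\lambda\sigma}$. By Jensen's inequality and (\ref{EZ}), we therefore have
\begin{align*}
0=v(0)\ge\E_\infty Z_\sigma+\E_\infty\big(e^{-\lambda\sigma}(v(R_\sigma)+K)\big)\ge\big(g\gamma(\sigma)-c(\sigma)+v(\gamma(\sigma))\big)\,\E_\infty e^{-\lambda\sigma}.
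\end{align*}
Letting $(\gamma(\sigma),c(\sigma))\to(\gamma,G(\gamma))$ yields $K+v(\gamma)\le0$. Thus $v=-K$ on $[\gamma,\infty)$.

For $0<r<\gamma$, let $\sigma_r:=\inf\{t\ge0:rL_t>\gamma\}$. Then $R^r_{\sigma_r}\ge\gamma$ whenever $\sigma_r$ is finite. By (\ref{dpp}), replacing $T$ with $T\wedge\sigma_r$ does not decrease $\E_\infty Z^r_T$. So the supremum that defines $v(r)$ can be restricted to $T\le\sigma_r$, and consequently
\begin{align*}
v(r)-v(r')\le(r'-r)\,\E_0\sigma_r,\qquad r'>r.
\end{align*}
Integrating this bound on the derivative of $v$, we arrive at
\begin{align*}
K=v(0)-v(\gamma)\le\int_0^\gamma\E_0\sigma_r\,dr=\int_0^\infty\!\!\int_0^\gamma\bbp_0\Big(r\sup_{s\le t}L_s\le\gamma\Big)\,dr\,dt=\kappa\gamma.
\end{align*}

For the second inequality, run two independently randomized rules one after the other, that is, let $T:=T^{(1)}+T^{(2)}\circ\theta_{T^{(1)}}$. The strong Markov property, which holds both before and after the change, gives
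\begin{align*}
\gamma(T^{(1)})+\gamma(T^{(2)})\le\gamma(T)<\infty,\qquad d_L(T)\le d_L(T^{(1)})+d_L(T^{(2)}).
\end{align*}
Hence $\Pi_L(\gamma)\le\Pi_L(x)+\Pi_L(\gamma-x)$ for $0<x<\gamma$. Averaging over $x$ and using (\ref{main2}), we get $\Pi_L(\gamma)\le2\,\Pi_S(\gamma)$.\hfill\qed

\appendix

\section{Additional proofs}

\noindent\textbf{Proof of Theorem \ref{DiscThm}-(ii)}

\noindent Write $J(N):=\E\sum_{k<N}\psi(\hat D_k(N))$, and define
\begin{align*}
V(x):=\sup\{J(N):\E\hat D_0(N)\le x\},\qquad x\ge0.
\end{align*}
The supremum is over all stopping times, on all filtered spaces as in Section \ref{Discrete} with the given law of $\Lambda_1$. Let $K$ be the supremum of $J$ without the constraint. We will construct the delay function of an optimal rule from $V$.

\smallskip
\emph{Step 1: the function $u$.} Since $\bbp(\Lambda_1>1)>0$, every CUSUM rule is a recursive rule, and its worst-case delay exceeds $x_0$ if the threshold is large. Proposition \ref{DiscCusum} then shows that $K<\infty$. Also $K\ge\psi(1)>0$.

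The function $V$ is nondecreasing, and it is concave by randomization at time zero. Conditioning on $\{N>0\}$ gives $J(N)\le K\,\bbp(N>0)\le K\,\E\hat D_0$, so $V(x)\le Kx$. No reward is collected before the first time that $\hat D_k\le x_0$. Conditioning on this time being finite, and moving the time origin there, shows that $V(x_0)=K$.

Let $u$ be the right-continuous generalized inverse of the derivative $V'$. Then $u$ is nonincreasing, $u\le x_0$, and $\{u>0\}=[0,h)$ with $h:=V'(0+)\in(0,\infty)$. In the notation (\ref{uw}),
\begin{align*}
V(x)=\int_0^\infty\min(u(s),x)\,ds=K-w(x).
\end{align*}
Because $\Lambda_1$ has no atoms, $\bar u$ is continuous on $[0,\infty]$, with $\bar u(0)=1+u(0)$ and $\bar u(\infty)=1$. Put $\Psi:=\bar w-w$. Also put $V_0(0):=0$ and $V_0(x):=\psi(x)+K-\bar w(x)$ for $x\ge1$.

\smallskip
\emph{Step 2: $V_0\le V$, or equivalently $\psi\le\Psi$.} Let $x=\bar u(s)$ for some $s\in[0,\infty]$. Take one observation, and then continue with a nearly optimal rule for $V(u(s\Lambda_1))$. Since $V$ is Lipschitz, we may round $u(s\Lambda_1)$ down to a finite grid, so only finitely many rules are involved. The combined rule has $\E\hat D_0\le\bar u(s)$. By the equality case of Lemma \ref{OneStep},
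\begin{align*}
V(x)\ge\psi(x)+K-\E w(u(s\Lambda_1))=V_0(x).
\end{align*}
This covers $1\le x\le1+u(0)$. For larger $x$ we have $\psi(x)\le\Psi(1+u(0))=0=\Psi(x)$.

\smallskip
\emph{Step 3: $u(s)\ge1$ and $\psi(u(s))=\Psi(u(s))$ for $s<h$.} Consider a rule with $\E\hat D_0<\infty$. The conditional mean, given $\calG_1$, of the reward collected from time $1$ onward is at most $V(\hat D_1)$. This is seen by conditioning on $\calG_1$-events on which $\hat D_1$ is nearly constant. Lemma \ref{OneStep} then gives $J(N)\le\E V_0(\hat D_0)$. Hence, for $s>0$,
\begin{align*}
\sup_{x\ge0}\big(V(x)-sx\big)\le\sup_{x\in\{0\}\cup[1,\infty)}\big(V_0(x)-sx\big).
\end{align*}
The right-hand supremum is attained, because $V_0$ is bounded and upper semicontinuous. If $s<h$ is a continuity point of $u$, the left-hand supremum is attained only at $x=u(s)>0$. Since $V_0\le V$, it follows that $u(s)\ge1$ and $V_0(u(s))=V(u(s))$. This extends to all $s\in[0,h)$, because $u$ is right-continuous and $\psi$ is left-continuous.

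\smallskip
\emph{Step 4: $u\le\bar u$.} Suppose that $\bar u(s)<u(s)=:x$. Then $s>0$, and by continuity there is $s'<s$ with $x':=\bar u(s')<x$. Since $\bar w(x')-\bar w(x)\le(x-x')s'$ and $w(x')-w(x)\ge(x-x')s$, we get
\begin{align*}
\Psi(x')<\Psi(x)=\psi(x)\le\psi(x').
\end{align*}
This contradicts Step 2.

\smallskip
\emph{Step 5: the rule.} For $s<h$, set $\xi(s):=\max\{r\in[0,\infty]:\bar u(r)\ge u(s)\}$. This function is positive and nondecreasing, and it satisfies $\xi(s)\ge s$ and $\bar u(\xi(s))=u(s)$. Consider the recursion (\ref{recursion}), started from any point. Under the post-change law, the process $u(\hat S_k)+k$ stopped at $N^*$ is a martingale. Since $u$ is bounded, $N^*$ has a finite post-change mean, and its delay function is $u$.

By equivalence, $\bbp(N^*\le n)>0$ for some $n$ under the pre-change law. As $\xi$ is nondecreasing, $\bbp(N^*>jn)\le\bbp(N^*>n)^j$ for all $j\ge1$. So $N^*$ is a recursive rule. By Step 3 and part (i), $J(N^*)=w(0)=K$. Finally, $\psi(\hat D_k(N^*))\ge\psi(u(0))=\bar w(u(0))>0$ for $k<N^*$.\hfill\qed

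\medskip
\noindent\textbf{Proof of Lemma \ref{Approx}}

\noindent Write $\tilde U_t:=U_t+(\alpha+\lambda)t$, so that $\log S_t=\tilde U_t-\inf_{s\le t}\tilde U_s$. As $h'\uparrow h$, the times $T_{h'}$ increase to a limit $\sigma\le T_h$. On $\{\sigma<\infty\}$, quasi-left-continuity gives $\tilde U_{T_{h'}}\to\tilde U_\sigma$, and therefore $S_\sigma\ge h$. Thus $\sigma=T_h$ almost surely under $\bbp_0$, and we can fix $h'\in(1,h)$ with $\E_0f(T_{h'})>y'$.

Let $T^\Delta:=\Delta N^*_\Delta$. For $k\ge1$, the discrete statistic is given by $\log\hat S_k=\tilde U_{k\Delta}-\min_{j<k}\tilde U_{j\Delta}$. Hence $T^\Delta\ge T_{h'}$, and $T^\Delta$ decreases as the dyadic grid is refined. On $\{T_h<\infty\}$, there is a time $s<T_h$ with $\tilde U_{T_h}-\tilde U_s>\log h'$. Approximating both times from the right by dyadic numbers shows that
\begin{align}\label{limT}
\lim_{\Delta\to0}T^\Delta\le T_h.
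\end{align}

Since $\gamma(T_h)$ and $y$ are finite, there is a positive integer $n$ such that $\bbp_\infty(T_h\ge n)<1$ and $e^{\alpha n}\bbp_0(T_h\ge n)<1$. By (\ref{limT}), the same two inequalities hold for $T^\Delta$ when $\Delta$ is small. Moreover, restarting a CUSUM rule can only postpone its alarm, so $\bbp(T^\Delta>jn)\le\bbp(T^\Delta>n)^j$ for $j\ge1$ under either law. It follows that $\E_\infty T^\Delta$ and $\E_0f(T^\Delta)$ are finite. Thus $N^*_\Delta$ is a recursive rule, and for small $\Delta$,
\begin{align*}
f(\Delta)\hat y_\Delta=\E_0f(T^\Delta)\ge\E_0f(T_{h'})\ge f(\Delta)+e^{\alpha\Delta}y'.
\end{align*}
This proves (i).

For (ii), note that $\Delta\hat\gamma(N^*_\Delta)\le e^{\lambda\Delta}\gamma(T^\Delta)$, and that $\gamma(T)$ is nondecreasing in $T$. The claim then follows from (\ref{limT}) and dominated convergence.\hfill\qed

\medskip
\noindent\textbf{Proof of Proposition \ref{Sharp}}

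\noindent Let $A_t$ be the time since the last jump of $X$, with time zero counted as a jump time. For $b>0$, let $\rho_b:=\inf\{t\ge0:A_t\ge b\}$.

(i) Here $L_t=e^t\one_{\{X_t=0\}}$, and $D_t(\rho_b)=f(b-A_t)$ for $t<\rho_b$. Fix $x\in(0,b)$. Under $\bbp_\infty$, each visit of $A$ to the level $b-x$ before the alarm leads to an alarm $x$ time units later with probability $e^{-x}$, and exactly one visit does so. Hence
\begin{align*}
\E_\infty e^{-\lambda\rho_b}=e^{-(1+\lambda)x}\,\E_\infty\sum_{t<\rho_b:\,A_t=b-x}e^{-\lambda t}.
\end{align*}
Since $A$ grows at unit speed between jumps, integration over $x$ gives
\begin{align}\label{age}
\gamma(\rho_b)=\int_0^be^{(1+\lambda)x}\,dx,\qquad c(\rho_b)=\int_0^bf(x)\,e^{(1+\lambda)x}\,dx.
\end{align}

Suppose that $d_L(T)\le f(b)$. The post-change path is deterministic, so $T\le t+b$ almost surely under $\bbp_t$. By (\ref{density}), $\bbp_\infty(T>t+b,\ X_{t+b}=X_t)=0$ for every rational $t\ge0$. This implies $T\le\rho_b$ almost surely under $\bbp_\infty$, and so $\gamma(T)\le\gamma(\rho_b)$. As this holds for every $b$, and $d_L(\rho_b)=f(b)$, we conclude that $\Pi_L(\gamma(\rho_b))=f(b)$.

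Now (\ref{age}) shows that $G(\gamma)\le\int_0^\gamma\Pi_L(x)\,dx$ for every $\gamma>0$, and (\ref{main2}) gives the reverse inequality. Since $\Pi_L$ is continuous, $G'=\Pi_L$.

(ii) For $0<\epsilon<1$ we have a L\'evy pair with $U_t=(1-\epsilon)t+X_t\log\epsilon$. Its Chernoff information is
\begin{align*}
C=\sup_{0<z<1}\big(1-z+\epsilon z-\epsilon^z\big),
\end{align*}
which tends to $1$ as $\epsilon\to0$.

Fix $b>0$ and let $\gamma:=\gamma(\rho_b)=e^b-1$. If $\epsilon<e^{-b}$ and $h=e^{(1-\epsilon)b}$, then every jump before $T_h$ resets the CUSUM process to $1$, so $T_h=\rho_b$. Theorem \ref{CusumThm} gives
\begin{align*}
\Pi_L(\gamma)=\E_0\rho_b=(e^{\epsilon b}-1)/\epsilon\ge b.
\end{align*}
For $t<\rho_b$ we also have $D_t(\rho_b)\le b-A_t+(1-e^{-\epsilon b})\,\E_0\rho_b$. Therefore, by (\ref{age}),
\begin{align*}
\limsup_{\epsilon\to0}\Pi_S(\gamma)\le\frac{\int_0^bxe^x\,dx}{e^b-1}=b-1+\frac b{e^b-1}.
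\end{align*}
Letting $b\to\infty$ shows that the first supremum is at least $1$. Letting $b\to0$, where the right-hand side is asymptotic to $b/2$, shows that the second is at least $2$. Theorem \ref{GapThm} gives the matching upper bounds.\hfill\qed

\end{document}
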